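\documentclass[11pt,reqno]{amsart}
\usepackage{mathpazo,amsmath,amssymb,amsthm,mathtools,enumerate,tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sUp}{{\Uparrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
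\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Strictly $n$-finite varieties of width three]{On strictly $n$-finite varieties of Heyting algebras of width three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is strictly $n$-finite if $n+1$ is the least number of generators of an infinite member. We show that, for each $n \geq 2$, the least width of a strictly $n$-finite variety of Heyting algebras is three, and that it is attained by continuum many prelocally finite varieties. We also show that, in width $w \geq 3$ and in the absence of two incomparable chains of $h \geq 3$ elements, $\Theta(h \log w)$ generators are necessary and sufficient to test local finiteness.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Heyting algebra} is a bounded distributive lattice with an operation $\to$ such that $b \to c$ is the largest $a$ for which $a \land b \leq c$. Varieties of Heyting algebras are the algebraic counterparts of superintuitionistic logics, and the locally finite varieties correspond to the locally tabular logics \cite{CZ}.

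A variety is \emph{$n$-finite} if its $n$-generated free algebra is finite, and \emph{strictly $n$-finite} if it is $n$-finite but not $(n+1)$-finite. It is \emph{prelocally finite} if it is not locally finite but all its proper subvarieties are. It has \emph{width} $\leq w$ if, in the Esakia duals of its members, no principal upset contains an antichain of $w+1$ elements.

Bezhanishvili and Grigolia asked whether every $2$-finite variety of Heyting algebras is locally finite \cite[Prob.\ 2.4]{BG}. Benjamins proved that this is so in width $\leq 2$ \cite{Ben}; see \cite{BBM} for a criterion for local finiteness in arbitrary bounded width. The general question was answered negatively by Martins and Moraschini \cite{MM} and by Hyttinen and Quadrellaro \cite{HQ}, who found strictly $n$-finite varieties for all $n$ (see also the joint paper \cite{HMMQ}). Their examples have width $2^{n+2}$ and $2^n+1$, respectively. Both rest on the fact that $n$ generators provide too few colors for a large antichain. We replace the exponential width by the best possible constant, and make the examples minimal.

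\begin{Theorem}\label{Thm:main}
For every $n \geq 2$ there are $2^{\aleph_0}$ varieties of Heyting algebras of width three that are both strictly $n$-finite and prelocally finite. They can be chosen so that their $n$-generated free algebras have at most $2^{n^{cn}}$ elements, where $c$ is an absolute constant.
\end{Theorem}

\noindent The width cannot be lowered, by Benjamins' theorem, and there are only $2^{\aleph_0}$ varieties in all. The size bound is optimal up to the value of $c$, since $2^{n!}$ is a lower bound in every variety that is not locally finite (Proposition \ref{Prop:size}). The existence of continuum many prelocally finite varieties is due to Mardaev \cite{Mar}. As far as we know, so is the idea of indexing them by recurrent binary sequences, which we also use.

Our examples store information along long parallel chains. The second theorem shows that large antichains or long parallel chains are unavoidable, and determines the trade-off between them. A poset \emph{omits} $\mathbf{h}+\mathbf{h}$ if it has no two chains of $h$ elements such that every point of one is incomparable with every point of the other. A variety omits $\mathbf{h}+\mathbf{h}$ if the duals of its finite subdirectly irreducible members do. Let $N(w,h)$ be the least $N$ such that every $N$-finite variety of Heyting algebras of width $\leq w$ omitting $\mathbf{h}+\mathbf{h}$ is locally finite.

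\begin{Theorem}\label{Thm:tradeoff}
For all $w, h \geq 3$ the number $N(w,h)$ exists, and
\[
\tfrac{1}{60}\, h \log_2 w \;\leq\; N(w,h) \;\leq\; 2(h-1) \lceil \log_2 (w+2) \rceil .
\]
\end{Theorem}

\noindent The examples of \cite{MM,HQ} omit $\mathbf{h}+\mathbf{h}$ for an $h$ independent of $n$. Thus, exponential width is necessary for constructions of that kind.

\section{Posets and colorings}

From now on, all varieties are varieties of Heyting algebras, and all posets have finite principal upsets. We write $\up Y$ and $\down Y$ for the upset and the downset generated by $Y$, and put $\sUp x \coloneqq \up x \sm \{x\}$. The point $x$ is the \emph{root} of $\up x$.

The upsets of a poset $X$ form a Heyting algebra $\Up(X)$, in which $U \to V = X \sm \down(U \sm V)$. We denote the variety it generates by $\VVV(X)$. This variety is also generated by the finite algebras $\Up(\up x)$ with $x \in X$. Since having width $\leq w$ is an equational condition \cite{CZ}, $\VVV(X)$ has width $\leq w$ whenever the antichains of $X$ have at most $w$ elements.

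A map $f$ between posets is a \emph{p-morphism} if $f[\up x] = \up f(x)$ for all $x$. If $Z$ is an upset of $X$, then $U \mapsto U \cap Z$ is a homomorphism from $\Up(X)$ onto $\Up(Z)$. If $f \colon Z \to Y$ is a surjective p-morphism, then $f^{-1}$ embeds $\Up(Y)$ into $\Up(Z)$. By a \emph{frame} of a variety we mean a finite rooted poset $Y$ such that $\Up(Y)$ belongs to the variety. The frames are the duals of the finite subdirectly irreducible members. We need two known results. The first is \cite[Thm.\ 4.3]{BM} and the second is a form of Jankov's Lemma \cite{Jan} (see \cite[Sec.\ 9.4]{CZ}).

\begin{Theorem}\label{Thm:frames}
If a variety is not locally finite, then for some $m$ it has arbitrarily large frames $Y$ such that $\Up(Y)$ is $m$-generated.
\end{Theorem}

\begin{Lemma}\label{Lem:Jankov}
Every frame of $\VVV(X)$ is a p-morphic image of a principal upset of $X$.
\end{Lemma}

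Chains lift along surjective p-morphisms, and lifts of incomparable points are incomparable. Hence, if $X$ omits $\mathbf{h}+\mathbf{h}$, so does $\VVV(X)$.

The rest of this section is a version of the standard coloring technique \cite[Sec.\ 3.1]{Bez}. Our colorings correspond to the weak colorings of \cite{MM}.

\begin{Definition}
An \emph{$m$-coloring} of $X$ is a sequence $U_1, \dots, U_m$ of upsets, called its \emph{generators}. Let $\cA$ be the subalgebra of $\Up(X)$ that they generate.
\benroman
\item The \emph{color} of a point $x$ is $\{ j : x \in U_j \}$.
\item A point is \emph{marked} if it is maximal in $X \sm U_j$ for some $j$.
\item Two points are \emph{equivalent}, in symbols $x \sim y$, if they belong to the same members of $\cA$. A \emph{class} is a class of $\sim$, and $[Y]$ is the set of classes that meet $Y$.
\eroman
\end{Definition}

Classes are order convex, because the members of $\cA$ are upsets.

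\begin{Lemma}\label{Lem:basic}
The following hold.
\benroman
\item For every coloring, $x \sim y$ implies $[\up x] = [\up y]$.
\item Let $K$ be a family of posets. The variety generated by $\{ \Up(X) : X \in K \}$ is $m$-finite if and only if there is a finite bound on the number of classes of the $m$-colorings of members of $K$.
\eroman
\end{Lemma}

\begin{proof}
(i): Suppose that some $z \geq x$ is equivalent to no point of the finite set $\up y$. For each point of $\up y$ choose a member of $\cA$ separating it from $z$. Let $U$ be the intersection of the chosen sets that contain $z$, and $V$ the union of the others. Then $U \sm V$ contains $z$ and misses $\up y$. So $U \to V$ contains $y$ but not $x$.

(ii): If a coloring has $r$ classes, then $|\cA| \leq 2^r$ and $r \leq 2^{|\cA|}$. The $m$-generated free algebra is a subdirect product of the algebras $\cA$. If their sizes are bounded, then finitely many factors suffice, because there are only finitely many such algebras with $m$ distinguished generators, up to isomorphism.
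\end{proof}

We will use part (i) without further notice.

\begin{Lemma}\label{Lem:merge}
Fix a coloring of $X$ and let $Z \subseteq X$.
\benroman
\item If all points of $Z$ have the same color and $[\up x] \cup [Z]$ is the same for all $x \in Z$, then $Z$ lies in one class.
\item If no point of $Z$ is marked and $[\up x \sm Z]$ is the same set $C$ for all $x \in Z$, then $Z$ lies in one class. If, moreover, $C = [\up y]$, then $Z$ lies in the class of $y$.
\eroman
\end{Lemma}

\begin{proof}
(i): The members of $\cA$ that either contain $Z$ or miss $Z$ form a bounded sublattice containing the generators. It is enough to show that it is closed under $\to$. Let $U, V$ belong to it, and let $x, y \in Z$ with $x \notin U \to V$. Some $z \geq x$ lies in $U \sm V$, and $z$ is equivalent to a point of $\up y$ or to a point of $Z$. In the second case $y \in Z \subseteq U \sm V$. So in both cases $y \notin U \to V$.

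(ii): A point outside $U_j$ lies below a maximal point of $X \sm U_j$, and that point is not in $Z$. So $x \in Z$ is outside $U_j$ exactly when some class in $C$ misses $U_j$. The same holds for $y$ if $C = [\up y]$. Now apply (i) to $Z$ or to $Z \cup \{y\}$.
\end{proof}

The following special cases are the usual $\alpha$- and $\beta$-reductions.
\begin{itemize}
\item[($\alpha$)] If $x$ is unmarked and $[\sUp x] = [\up y]$, then $x \sim y$.
\item[($\beta$)] Let $x, y$ be incomparable with $[\sUp x] = [\sUp y]$. If both are unmarked, or if they have the same color, then $x \sim y$.
\end{itemize}

Distinct points $x, y$ are \emph{twins} if $\up x \sm \{x,y\} = \up y \sm \{x,y\}$. This means that $\sUp x = \sUp y$, or $\sUp x = \up y$, or $\sUp y = \up x$. Unmarked twins are equivalent, by Lemma \ref{Lem:merge}(ii). We will also need a converse.

\begin{Lemma}\label{Lem:rigid}
Fix a coloring of $X$. Let $R$ be a union of classes that contains no pair of twins, and suppose that $\up x \sm R = \up y \sm R$ whenever $x, y \in R$ are equivalent. Then every class contained in $R$ is a singleton.
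\end{Lemma}

\begin{proof}
Otherwise, choose a class $C \subseteq R$ with more than one element for which the finite set $[\up C]$ is as small as possible. If $z \in \up C \sm C$, then $[\up z] \subseteq [\up C] \sm \{ C \}$ by convexity. So the class of $z$ is a singleton whenever $z \in R$. It follows that $\up x \sm C$ is the same for all $x \in C$. But then a maximal point $x$ of $C$ and a maximal point of $C \sm \{x\}$ are twins.
\end{proof}

\section{Introducing the queues}

In this section and the next two, $n$ is a positive integer, $\sigma \in \{0,1\}^{\N}$, and
\[
k \coloneqq 4n+1.
\]
For $t \in \N = \{0, 1, \dots\}$ consider the sets of distinct points
\[
A_t \coloneqq \{ a_{t,i} : \sigma_t \leq i \leq k \}, \qquad B_t \coloneqq \{ b_{t,i} : 1-\sigma_t \leq i \leq k-1 \}, \qquad L_t \coloneqq A_t \cup B_t.
\]
We call $L_t$ a \emph{level}, and $i$ the \emph{index} of $a_{t,i}$ and $b_{t,i}$. Each level has $2k$ points. Exactly one of them has index $0$, and we denote it by $e_t$.

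\begin{Definition}
The \emph{queue} $Q = Q_{n,\sigma}$ is the poset consisting of the levels and a greatest element $\top$, ordered as follows.
\begin{enumerate}[\normalfont (Q1)]
\item $A_t$ and $B_t$ are chains in which points of larger index are lower. The point $a_{t,k}$ is below all of $B_t$, and there are no other relations inside $L_t$.
\item A point of $L_{t+1}$ of index $i$ is below all of $B_t$, and it is below $a_{t,j}$ exactly when $j \leq i+1$.
\item If $s \geq t+2$, then every point of $L_s$ is below every point of $L_t$. No point is below a point of a later level.
\end{enumerate}
\end{Definition}

The relation is transitive, because the part of $L_t$ described in (Q2) is an upset of $L_t$ that grows with $i$. See Figure \ref{Fig:queue}.

\begin{figure}[ht]
\begin{tikzpicture}[yscale=0.65, pt/.style={circle,fill,inner sep=1.4pt}]
\foreach \i in {0,...,5} \node[pt] (a\i) at (0,-\i) {};
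\foreach \i in {1,...,4} \node[pt] (b\i) at (2,3-\i) {};
\foreach \i in {0,...,4} \node[pt] (c\i) at (-3,-2-\i) {};
\foreach \i in {1,...,4} \node[pt] (d\i) at (3,-2-\i) {};
\node[pt] (c5) at (0,-7.3) {};
\draw (a0)--(a5) (b1)--(b4)--(a5) (c0)--(c4)--(c5) (d1)--(d4)--(c5);
\draw (a1)--(c0) (a2)--(c1) (a3)--(c2) (a4)--(c3) (a5)--(c4);
\draw (a2)--(d1) (a3)--(d2) (a4)--(d3) (a5)--(d4) (b4)--(c0) (b4)--(d1);
\node[left] at (a0) {\small $e_t$};
\node[below] at (a5) {\small $a_{t,5}$};
\node[right] at (b1) {\small $b_{t,1}$};
\node[right] at (b4) {\small $b_{t,4}$};
\node[left] at (c0) {\small $e_{t+1}$};
\node[left] at (c1) {\small $a_{t+1,1}$};
\node[left] at (c4) {\small $a_{t+1,4}$};
\node[right] at (d1) {\small $b_{t+1,1}$};
\node[right] at (d4) {\small $b_{t+1,4}$};
\node[below] at (c5) {\small $a_{t+1,5}$};
\end{tikzpicture}
\caption{The levels $L_t$ and $L_{t+1}$ for $k=5$ and $\sigma_t = \sigma_{t+1} = 0$.}
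\label{Fig:queue}
\end{figure}

\begin{Proposition}\label{Prop:width}
The variety $\VVV(Q)$ has width three and omits $\mathbf{h}+\mathbf{h}$ for $h \geq 8n+5$.
\end{Proposition}

\begin{proof}
An antichain other than $\{\top\}$ lies in two consecutive levels, and each level is a union of two chains. If the antichain meets $L_{t+1}$, then its part in $L_t$ lies in the chain $A_t$. So it has at most three elements. This bound is attained by $\{ a_{0,k}, a_{1,1}, b_{1,1} \} \subseteq \up a_{1,k}$.

A chain has at most $k+1$ points in each level. So a chain of $2(k+1)+1 = 8n+5$ points other than $\top$ meets at least three levels. By (Q3), the points incomparable with all its members lie in a single level, and so contain no chain of this size.
\end{proof}

\begin{Proposition}\label{Prop:generation}
There is an $(n+1)$-generated subalgebra of $\Up(Q)$ that contains $Q \sm \down x$ for all $x \in L_t$ with $t \geq 2n$.
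\end{Proposition}

\begin{proof}
For $0 \leq i \leq k-1$, let $S_{t,i}$ consist of the points of $L_t$ of index $\geq i$ together with all later levels. Thus, $S_{t,i} = \down \{ a_{t,i}, b_{t,i} \}$ when $i \geq 1$. Put
\[
c_t \coloneqq a_{t,\,4n-1-2t} \ \text{ for } t < 2n, \qquad c_t \coloneqq e_t \ \text{ for } t \geq 2n.
\]
By (Q2), $c_t$ and $c_{t+1}$ are incomparable when $t+1 < 2n$. Consider the subalgebra generated by the complements of the $n+1$ downsets
\[
S_{0,k-1}, \quad \down\{c_0,c_1\}, \quad \down\{c_2,c_3\}, \quad \dots, \quad \down\{c_{2n-2},c_{2n-1}\},
\]
and let $\cD$ be the set of complements of its members. Then $\cD$ is closed under intersection and under the operation $D \ominus E \coloneqq \down(D \sm E)$. Consequently:
\begin{itemize}
\item[($\ast$)] If $x, y$ are incomparable, $\down\{x,y\} \in \cD$, and some $E \in \cD$ contains $y$ but not $x$, then $\down x, \down y \in \cD$.
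\end{itemize}
Indeed, $\down x = \down\{x,y\} \ominus E$ and $\down y = \down\{x,y\} \ominus \down x$.

Let $i_t \coloneqq \max(4n-2t, 0)$. We prove by induction on $t$ that
\begin{equation}\label{Eq:S}
S_{t,i} \in \cD \quad \text{whenever } i_t \leq i \leq k-1.
\end{equation}
This holds for $t=0$, since $i_0 = k-1$. Assume that it holds up to $t$.

First, $\down c_t \in \cD$. If $t \geq 2n$, this is because $\down e_t = S_{t,0} \ominus S_{t,1}$. If $t < 2n$, let $r \in \{t-1,t\}$ be even. Then $S_{r,k-1}$ contains $c_{r+1}$ but not $c_r$, and ($\ast$) applies.

For $\max(i_t,1) \leq i \leq k-1$, the set $\down c_t$ contains exactly one of $a_{t,i}$ and $b_{t,i}$. So $\down a_{t,i}$ and $\down b_{t,i}$ belong to $\cD$, by (\ref{Eq:S}) and ($\ast$). Moreover, if $t < 2n$, then $c_t$ is the point of $A_t$ of index $i_t - 1 = i_{t+1}+1$. Hence, for $i_{t+1} \leq j \leq k-2$, the family $\cD$ contains
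\[
E_j \coloneqq \down b_{t,k-1} \cap \down a_{t,j+1} = \{ a_{t,k} \} \cup S_{t+1,j}.
\]
As $i_{t+1} \leq k-3$, we obtain the following members of $\cD$, in this order:
\begin{align*}
S_{t+1,k-3} &= E_{k-3} \ominus E_{k-2}, \\
\down a_{t,k} &= E_{k-3} \ominus S_{t+1,k-3},\\
S_{t+1,j} &= E_j \ominus \down a_{t,k} \qquad (i_{t+1} \leq j \leq k-2), \\
S_{t+1,k-1} &= S_{t+1,k-3} \cap \down a_{t,k}.
\end{align*}
This proves (\ref{Eq:S}) for $t+1$. When $t \geq 2n$, the step has also produced $\down x$ for every $x \in L_t$.
\end{proof}

\begin{Corollary}\label{Cor:infinite}
The variety $\VVV(Q)$ is not $(n+1)$-finite. Moreover, there is $m$ such that $\Up(Z)$ is $m$-generated for every finite upset $Z$ of $Q$.
\end{Corollary}

\begin{proof}
The subalgebra of Proposition \ref{Prop:generation} is infinite. After adding finitely many generators, it contains $Q \sm \down x$ for all $x \in Q$. Its restriction to a finite upset $Z$ is then all of $\Up(Z)$.
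\end{proof}

\section{A counting lemma}

We now show that $n$ generators are too few. Define upsets $W_{t,0} \subseteq \dots \subseteq W_{t,k}$ by
\[
W_{t,0} \coloneqq \up b_{t,k-1}, \qquad W_{t,i} \coloneqq W_{t,0} \cup \up a_{t,i} \quad (1 \leq i \leq k),
\]
and put $W_{-1,i} \coloneqq \{\top\}$. Then $W_{t,k} = \up a_{t,k} = \{\top\} \cup L_0 \cup \dots \cup L_t$ and $W_{t,0} = W_{t,k} \sm A_t$ for $t \in \N$. If $x \in L_t$ has index $i$, then
\begin{equation}\label{Eq:trace}
\up x \sm L_t = W_{t-1,\min(i+1,k)}.
\end{equation}
Therefore, for $x \in \{a,b\}$ and $2 \leq i \leq k-1$,
\begin{equation}\label{Eq:strict}
\begin{aligned}
\sUp e_t &= W_{t-1,1}, & \{ \sUp a_{t,1}, \sUp b_{t,1} \} &= \{ W_{t-1,2},\ W_{t-1,2} \cup \{e_t\} \},\\
\sUp x_{t,i} &= \up x_{t,i-1} \cup W_{t-1,i+1}, \quad & \sUp a_{t,k} &= \up a_{t,k-1} \cup \up b_{t,k-1}.
\end{aligned}
\end{equation}

Fix an $m$-coloring of $Q$, where $m \geq 1$ is arbitrary for the moment.

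\begin{Definition}
For $t \geq -1$, the set of \emph{tokens} at $t$ is
\[
T_t \coloneqq \{ i : 1 \leq i \leq k \text{ and } [W_{t,i}] \neq [W_{t,i-1}] \}.
\]
A level $L_t$ is \emph{clean} if it has no marked point, and \emph{idle} if it is clean and $T_{t-1} = \emptyset$.
\end{Definition}

Note that $T_{-1} = \emptyset$. The points marked by one generator form an antichain. Hence, at most $3m$ points are marked, at most $2m$ of them lie in $\bigcup_t A_t$, and at most $2m$ levels are not clean.

The next lemma explains the name of the posets. At each level the tokens advance by one position, and a clean level erases all of them unless the first two positions are occupied.

\begin{Lemma}\label{Lem:rules}
The following hold for every $t \in \N$.
\benroman
\item Let $x \in \{a,b\}$ and $2 \leq i \leq k-1$. If $x_{t,i}$ is unmarked and $i+1 \notin T_{t-1}$, then $x_{t,i} \sim x_{t,i-1}$. For $x = a$ this gives $i \notin T_t$.
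\item If $1, 2 \notin T_{t-1}$ and no point of $A_t$ of index $\leq 1$ is marked, then $1 \notin T_t$.
\item If $L_t$ is clean and $T_t \neq \emptyset$, then $1, 2 \in T_{t-1}$.
\item If $L_t$ is idle, then all its points are equivalent to the root of $W_{t-1,k}$.
\eroman
\end{Lemma}

\begin{proof}
(i): As $W_{t-1,i} \subseteq \up x_{t,i-1}$, (\ref{Eq:strict}) gives $[\sUp x_{t,i}] = [\up x_{t,i-1}]$. Apply ($\alpha$).

(ii): Let $Z \coloneqq W_{t,1} \sm W_{t,0}$, the set of points of $A_t$ of index $\leq 1$. By (\ref{Eq:trace}), $[\up x \sm Z] = [W_{t-1,0}]$ for all $x \in Z$. By Lemma \ref{Lem:merge}(ii), these points are equivalent to the root of $W_{t-1,0}$, which lies in $W_{t,0}$.

(iii): Suppose that $L_t$ is clean and that $1$ or $2$ is missing from $T_{t-1}$. If $1$ is missing, then $e_t$ is equivalent to the root of $W_{t-1,0}$ by ($\alpha$), and so $a_{t,1} \sim b_{t,1}$ by ($\beta$). If $2$ is missing, the same conclusion follows from Lemma \ref{Lem:merge}(ii) with $Z = \{ e_t, a_{t,1}, b_{t,1} \}$. Now (\ref{Eq:strict}) and ($\beta$) give $a_{t,i} \sim b_{t,i}$ for $1 \leq i \leq k-1$, by induction on $i$. Finally, $a_{t,k} \sim b_{t,k-1}$ by ($\alpha$). Hence, $[W_{t,k}] = [W_{t,0}]$, that is, $T_t = \emptyset$.

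(iv): Apply (\ref{Eq:trace}) and Lemma \ref{Lem:merge}(ii) with $Z = L_t$.
\end{proof}

\begin{Lemma}\label{Lem:count}
Let $t \geq -1$ and $s \geq 1$.
\benroman
\item $|T_t| \leq 4m$.
\item If $L_{t+1}, \dots, L_{t+s}$ are clean and $T_{t+s} \neq \emptyset$, then $\{1, \dots, \min(s+1,k)\} \subseteq T_t$.
\eroman
\end{Lemma}

\begin{proof}
(i): For $t \geq 0$, let $\mu_t$ be the number of marked points of $A_t$. By Lemma \ref{Lem:rules}(i), a token $i \in T_t$ with $2 \leq i \leq k-1$ can be charged to the token $i+1 \in T_{t-1}$ or to the marked point $a_{t,i}$. By Lemma \ref{Lem:rules}(ii), the token $1$ can be charged to a member of $T_{t-1} \cap \{1,2\}$ or to a marked point of $A_t$ of index $\leq 1$. Nothing is charged twice, and only the token $k$ is left. Thus,
\[
|T_t| \leq |T_{t-1}| + \mu_t + 1.
\]
If $L_t$ is clean, then even $|T_t| \leq |T_{t-1}|$: either $T_t$ is empty, or Lemma \ref{Lem:rules}(iii) lets us charge $1$ and $k$ to $1, 2 \in T_{t-1}$. Summing over the levels that are not clean gives $|T_t| \leq 2m + 2m$.

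(ii): We use induction on $s$. The case $s=1$ is Lemma \ref{Lem:rules}(iii). If $s > 1$, then $T_{t+1}$ contains $1, \dots, \min(s,k)$ by the induction hypothesis. So $1, 2 \in T_t$ by Lemma \ref{Lem:rules}(iii), and $i+1 \in T_t$ for $2 \leq i \leq \min(s,k-1)$ by Lemma \ref{Lem:rules}(i).
\end{proof}

\begin{Corollary}\label{Cor:finite}
Suppose that $m \leq n$. Then every level that is not idle is among $L_r, \dots, L_{r+4m}$ for some level $L_r$ that is not clean. Moreover, the coloring has at most $151m^3$ classes.
\end{Corollary}

\begin{proof}
Let $L_t$ be clean and not idle, so that $T_{t-1} \neq \emptyset$. Since $T_{-1} = \emptyset$, Lemma \ref{Lem:count}(ii) shows that some earlier level is not clean. Let $L_r$ be the last one. If $t-1-r \geq 4m$, then Lemma \ref{Lem:count}(ii) gives $|T_r| \geq \min(4m+1,k) = 4m+1$, against Lemma \ref{Lem:count}(i). So $t \leq r+4m$.

In particular, at most $2m(4m+1) \leq 10m^2$ levels are not idle. A level has four points of index $0$, $1$ or $k$. So, by Lemma \ref{Lem:rules}(i), $L_t$ meets at most $4 + 2|T_{t-1}| + 3m \leq 15m$ classes. Idle levels contribute no new class, by Lemma \ref{Lem:rules}(iv). Counting the class of $\top$, there are at most $150m^3+1$ classes.
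\end{proof}

Together with Lemma \ref{Lem:basic}(ii) and Corollary \ref{Cor:infinite}, this gives the following.

\begin{Corollary}\label{Cor:strict}
The variety $\VVV(Q_{n,\sigma})$ is strictly $n$-finite, for all $n \geq 1$ and $\sigma \in \{0,1\}^{\N}$.
\end{Corollary}

\section{The main result}

To control the subvarieties of $\VVV(Q)$, we show that a large frame with few generators contains a faithful copy of many consecutive levels.

\begin{Lemma}\label{Lem:faithful}
Let $m, \ell \geq 1$, let $Z$ be a finite upset of $Q$, and let $f \colon Z \to Y$ be a surjective p-morphism such that $\Up(Y)$ is $m$-generated. If $|Y|$ is large enough in terms of $n$, $m$ and $\ell$, then there is $s \geq 1$ such that $W_{s+\ell,k} \subseteq Z$ and no point of $L_s \cup \dots \cup L_{s+\ell}$ has the same image under $f$ as another point of $W_{s+\ell,k}$.
\end{Lemma}

\begin{proof}
Color $Q$ with the preimages of $m$ generators of $\Up(Y)$. For $x, y \in Z$ we then have $x \sim y$ if and only if $f(x) = f(y)$.

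\begin{Claim}
If $L_t$ is clean and $T_t = T_{t+1} = \{1, \dots, k\}$, then no point of $L_{t+1}$ is equivalent to another point of $W_{t+1,k}$.
\end{Claim}

\begin{proof}[Proof of the Claim.]
Suppose first that $x \in L_{t+1}$ is equivalent to some $z \in W_{t,k}$. Moving both points upward, we may assume that $x$ is maximal in $L_{t+1}$. Then $x$ has index $\leq 1$, and
\[
[W_{t,1}] \subseteq [\up z] \subseteq [W_{t,2} \cup \{x\}].
\]
The first inclusion and $1 \in T_t$ show that $z \notin W_{t,0}$. The second inclusion and $3, 4 \in T_t$ show that $z \neq a_{t,k}$. So $z \geq a_{t,k-1}$, whence $[\up b_{t,k-1}] \subseteq [\up a_{t,k-1}]$. By ($\alpha$) we get $a_{t,k} \sim a_{t,k-1}$, which contradicts $k \in T_t$.

Thus, $[L_{t+1}]$ and $[W_{t,k}]$ are disjoint. Now suppose that $x, y \in L_{t+1}$ are distinct and equivalent. Then $[\up x \sm L_{t+1}] = [\up y \sm L_{t+1}]$. By (\ref{Eq:trace}) and the assumption on $T_t$, their indices are equal or both $\geq k-1$. There are two possibilities. If $\{x,y\} = \{ a_{t+1,k-1}, a_{t+1,k} \}$, then $k \notin T_{t+1}$. Otherwise, one point is in $B_{t+1}$ and the other is a point of $A_{t+1}$ of positive index. Then $[\up a_{t+1,1}] \subseteq [W_{t+1,0}]$, so $1 \notin T_{t+1}$. Both contradict the assumption.
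\end{proof}

The set $Z$ meets $|Y|$ classes. By (Q3), at most two levels meet $Z$ without being contained in it. So, by Lemma \ref{Lem:rules}(iv), $Z$ contains at least $(|Y|-1)/(2k) - 2$ levels that are not idle. All but $2m$ levels are clean, and the clean ones form at most $2m+1$ intervals. Hence, if $|Y|$ is large, there is $s \geq 1$ such that $L_{s-1}, \dots, L_{s+\ell+k}$ are clean, and the last of these levels is contained in $Z$ and is not idle. Then $W_{s+\ell,k} \subseteq Z$ and $T_{s+\ell+k-1} \neq \emptyset$. By Lemma \ref{Lem:count}(ii), $T_t = \{1,\dots,k\}$ for $s-1 \leq t \leq s+\ell$. It remains to apply the Claim to $t = s-1, \dots, s+\ell-1$.
\end{proof}

A \emph{factor} of $\sigma$ is a finite block of consecutive letters. The sequence $\sigma$ is \emph{uniformly recurrent} if each of its factors occurs in every sufficiently long factor.

\begin{Proposition}\label{Prop:pre}
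If $\sigma$ is uniformly recurrent, then $\VVV(Q_{n,\sigma})$ is prelocally finite.
\end{Proposition}

\begin{proof}
Let $\mathsf{W} \subseteq \VVV(Q)$ be a variety that is not locally finite. The algebras $\Up(W_{r,k})$ generate $\VVV(Q)$, so it suffices to show that each of them belongs to $\mathsf{W}$.

Fix $r \in \N$, and choose $\ell$ so that $\sigma_0 \cdots \sigma_r$ occurs in every factor of length $\ell$. By Theorem \ref{Thm:frames} and Lemma \ref{Lem:Jankov}, there are a frame $Y$ of $\mathsf{W}$, a map $f \colon Z \to Y$, and a number $s$ as in Lemma \ref{Lem:faithful}. Choose $p$ with $s \leq p \leq p+r \leq s+\ell$ and $\sigma_{p+i} = \sigma_i$ for all $i \leq r$. Let $g \colon W_{p+r,k} \to W_{r,k}$ send $W_{p-1,k}$ to $\top$ and shift each $L_{p+i}$ onto $L_i$. This is a surjective p-morphism.

Points of $W_{p+r,k}$ identified by $f$ are also identified by $g$. So on this set $g = g' \circ f$ for a surjection $g' \colon f[W_{p+r,k}] \to W_{r,k}$. It is a p-morphism, because $g'[\up f(x)] = g[\up x] = \up g(x)$. As $f[W_{p+r,k}]$ is an upset of $Y$, we conclude that $\Up(W_{r,k}) \in \mathsf{W}$.
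\end{proof}

\begin{Proposition}\label{Prop:distinct}
If $\VVV(Q_{n,\sigma}) = \VVV(Q_{n,\tau})$, then $\sigma$ and $\tau$ have arbitrarily long common factors.
\end{Proposition}

\begin{proof}
Call a point $x \neq \top$ of a queue a \emph{base} if $|\up x \sm \up y| \geq 5$ for all $y > x$. If $y > a_{t,k}$, then $L_t \sm \up y$ contains $A_t$ or $B_t \cup \{a_{t,k}\}$, so
\begin{equation}\label{Eq:base}
|L_t \sm \up y| \geq k \geq 5.
\end{equation}
Thus, $a_{t,k}$ is a base. No other $x \in L_t$ is a base. If $x$ is maximal in $L_t$, then $|\up x \sm \up y| \leq 4$ for the root $y$ of $W_{t-1,0}$. Otherwise, $|\up x \sm \up y| \leq 2$ for the next point $y$ above $x$ in its chain.

We use primes for the points and subsets of $Q_{n,\tau}$. Fix $\ell \geq 2$. By Corollary \ref{Cor:infinite} and Lemma \ref{Lem:Jankov}, we can apply Lemma \ref{Lem:faithful} to $Q_{n,\sigma}$ and $Y = W'_{r,k}$ for a large $r$. Let $f$ and $s$ be as in that lemma. Then $f$ is an order embedding on $L_s \cup \dots \cup L_{s+\ell}$: if $f(x) \leq f(y)$, then $f(y) = f(z)$ for some $z \geq x$, and so $z = y$.

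Let $s \leq t \leq s+\ell$. Every point strictly above $f(a_{t,k})$ has the form $f(y)$ with $y > a_{t,k}$, and $f$ maps $L_t \sm \up y$ injectively into $\up f(a_{t,k}) \sm \up f(y)$. Also $f(a_{t,k}) < f(a_{t,k-1})$. So $f(a_{t,k})$ is a base, by (\ref{Eq:base}), and $f[W_{t,k}] = W'_{g(t),k}$ for some $g(t) \in \N$. For $t > s$, the set
\[
f[L_t] = W'_{g(t),k} \sm W'_{g(t-1),k}
\]
has $2k$ elements. Hence, $g(t) = g(t-1)+1$ and $f[L_t] = L'_{g(t)}$.

Lastly, the order on the pair of levels $L_t, L_{t+1}$ determines $\sigma_t$. Indeed, $b_{t,k-1}$ is the only immediate successor of $a_{t,k}$ that is above all of $L_{t+1}$, and $|L_t \cap \up b_{t,k-1}| = k-1+\sigma_t$. Therefore, $\sigma_t = \tau_{g(t)}$ for $s < t < s+\ell$.
\end{proof}

\begin{Proposition}\label{Prop:size}
There is a constant $c$ such that the following hold for all $n \geq 2$.
\benroman
\item If $\sigma$ has at most $\ell+1$ factors of each length $\ell$, then the $n$-generated free algebra of $\VVV(Q_{n,\sigma})$ has at most $2^{n^{cn}}$ elements.
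\item The $n$-generated free algebra of a variety that is not locally finite has at least $2^{n!}$ elements.
\eroman
\end{Proposition}

\begin{proof}
(i): The \emph{type} of a point under an $n$-coloring is the set of $n$-ary terms whose value contains the point. Two terms are equal in $\VVV(Q)$ if they belong to the same types of points of $Q$, over all $n$-colorings. So it suffices to show that there are $n^{O(n)}$ such types.

Given an $n$-coloring of $Q$, let $Y$ be the subposet consisting of $\top$ and the levels $L_r, \dots, L_{r+4n}$, for all $L_r$ that are not clean. The other levels are idle, by Corollary \ref{Cor:finite}. By Lemma \ref{Lem:rules}(iv), a point of an omitted level $L_t$ is equivalent to a point of $Y \cap W_{t-1,k}$, and that point is above all levels later than $L_t$. Hence, $[Y] = [Q]$ and $[\up x \cap Y] = [\up x]$ for all $x \in Y$. The latter shows that $U \mapsto U \cap Y$ is a homomorphism from $\cA$ to $\Up(Y)$. So every type of a point of $Q$ is the type of a point of the colored poset $Y$.

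Up to isomorphism, $Y$ is determined by listing, for each of the at most $2n$ levels $L_r$ that are not clean, the factor $\sigma_r \cdots \sigma_{r+4n}$ and the distance to the next such level, truncated at $4n+2$. This gives at most $(2n+1)(4n+2)^{4n}$ posets, each of size $O(n^3)$. Each generator is determined by the at most three points that it marks, and these lie in $Y$. So each $Y$ carries at most $(|Y|+1)^{3n}$ of the colorings in question, and the bound follows.

(ii): Varieties of bounded depth are locally finite \cite[Sec.\ 12.4]{CZ}. So, by Theorem \ref{Thm:frames}, the given variety has frames of arbitrarily large depth. Sending each point to its depth is a p-morphism onto a chain. Hence, the variety contains all finite chains. For a permutation $\pi$ of $\{1,\dots,n\}$, the term
\[
\varphi_\pi \coloneqq \bigvee_{1 \leq i < n} (x_{\pi(i+1)} \to x_{\pi(i)})
\]
takes a value other than $1$ in a chain exactly when $x_{\pi(1)} < \dots < x_{\pi(n)}$. Therefore, distinct sets of these terms have distinct meets in the free algebra.
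\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
For an irrational $\theta \in (0,1)$, consider the Sturmian sequence $\sigma^\theta_t \coloneqq \lfloor (t+1)\theta \rfloor - \lfloor t\theta \rfloor$. It is uniformly recurrent and has $\ell+1$ factors of each length $\ell$ \cite[Ch.\ 2]{Lot}. By Corollary \ref{Cor:strict} and Propositions \ref{Prop:width}, \ref{Prop:pre} and \ref{Prop:size}, the variety $\VVV(Q_{n,\sigma^\theta})$ has all the required properties. The number of ones in a factor of length $\ell$ differs from $\ell\theta$ by less than $1$. So sequences with different $\theta$ have no common factors beyond some length. By Proposition \ref{Prop:distinct}, their varieties are distinct.
\end{proof}

The bound in Corollary \ref{Cor:finite} does not depend on $n$. This allows us to combine the examples for different $n$.

\begin{Corollary}
The following hold.
\benroman
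\item There is a locally finite variety $\mathsf{L}$ such that, for every $n \geq 1$, some strictly $n$-finite variety of width three satisfies the same $n$-variable equations as $\mathsf{L}$.
\item For every set $S$ of positive integers there is a variety of width $\leq 3$ that has a strictly $n$-finite subvariety, for $n \geq 1$, exactly when $n \in S$.
\eroman
\end{Corollary}

\begin{proof}
Let $Q_n$ be the queue $Q_{n,\sigma}$ with $\sigma$ constantly zero, and let $\mathsf{V}_n \coloneqq \VVV(Q_n)$.

(i): Let $\mathsf{L}$ be generated by the $j$-generated subalgebras of $\Up(Q_j)$, for all $j \geq 1$. An $m$-generated subalgebra of one of them has at most $2^{151m^3}$ elements, by Corollary \ref{Cor:finite} applied with $\min(m,j)$ generators. So $\mathsf{L}$ is locally finite. Its $n$-variable equations hold in $\Up(Q_n)$, so $\mathsf{L} \lor \mathsf{V}_n$ is as required.

(ii): Take the join of the $\mathsf{V}_j$ with $j \in S$. It contains the strictly $n$-finite variety $\mathsf{V}_n$ when $n \in S$. Let $n \notin S$, and let $\mathsf{W}$ be an $n$-finite subvariety. The join $\mathsf{K}$ of the $\mathsf{V}_j$ with $j > n$ is $(n+1)$-finite, by Corollary \ref{Cor:finite}. Since the lattice of varieties of Heyting algebras is distributive,
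\[
\mathsf{W} = (\mathsf{W} \cap \mathsf{K}) \lor \bigvee_{1 \leq j < n} (\mathsf{W} \cap \mathsf{V}_j).
\]
For $j < n$ the variety $\mathsf{V}_j$ is not $n$-finite. So $\mathsf{W} \cap \mathsf{V}_j$ is a proper subvariety of it, and is locally finite by Proposition \ref{Prop:pre}. Thus, $\mathsf{W}$ is a finite join of $(n+1)$-finite varieties, and so it is $(n+1)$-finite.
\end{proof}

\begin{Remark}
As observed in \cite{HQ}, finitely many equations of an $n$-finite variety already force $n$-finiteness. Adding the equation for width $\leq 3$ gives a finitely axiomatizable strictly $n$-finite variety of width three. We do not know whether the prelocally finite examples can be finitely axiomatizable.
\end{Remark}

\section{Antichains versus parallel chains}

This section proves Theorem \ref{Thm:tradeoff}. The upper bound uses the fact that posets of bounded width omitting $\mathbf{h}+\mathbf{h}$ have small separators. This is known from the study of on-line chain partitions (see \cite{DJW}), and we prove the form that we need.

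\begin{Proposition}\label{Prop:upper}
Let $w, h \geq 2$ and $b \coloneqq \lceil \log_2(w+2) \rceil$. Every $2(h-1)b$-finite variety of width $\leq w$ that omits $\mathbf{h}+\mathbf{h}$ is locally finite.
\end{Proposition}

\begin{proof}
Let $\mathsf{V}$ have width $\leq w$, omit $\mathbf{h}+\mathbf{h}$, and fail to be locally finite. By Theorem \ref{Thm:frames}, for some $m$ it has arbitrarily large frames $Y$ with an $m$-coloring whose classes are singletons. At most $mw$ points of $Y$ are marked, and no two unmarked points are twins. Enumerate $Y$ so that the initial segments are upsets, and take a longest run of unmarked points. This gives upsets $U \subseteq X$ of $Y$ such that $X \sm U$ contains no pair of twins and
\[
|X \sm U| \geq \frac{|Y| - mw}{mw+1}.
\]

Define upsets $P_0 \subseteq \dots \subseteq P_{2h-2}$ of $X$ as follows. Put $P_{h-1} \coloneqq U$. For $1 \leq j \leq h-1$, obtain $P_{j-1}$ by deleting the minimal points of $P_j$. For $h-1 \leq j < 2h-2$, obtain $P_{j+1}$ by adding to $P_j$ the maximal points of $X \sm P_j$. Let $R \coloneqq X \sm P_{2h-2}$. Each $P_j \sm P_{j-1}$ is an antichain, so $|R| \geq |X \sm U| - (h-1)w$.

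Every $x \in P_0$ is the top of a chain of $h$ points in $U$, and every $y \in R$ is the bottom of a chain of $h$ points in $X \sm U$. Some point of the first chain is comparable with some point of the second. Since $U$ is an upset, the former is the larger one. So $y < x$. Thus, all of $R$ is below all of $P_0$.

We now color $X$ anew. For $1 \leq j \leq 2h-2$, assign distinct nonconstant words in $\{0,1\}^b$ to the points of $P_j \sm P_{j-1}$. For $1 \leq i \leq b$, take as a generator the upset consisting of $P_{j-1}$ and the points of $P_j \sm P_{j-1}$ whose $i$-th letter is $1$. This gives $2(h-1)b$ generators. The points of $P_0$ lie in all of them, and those of $R$ in none. Every other point has a color of its own. Hence, $R$ is a union of classes, and equivalent points of $R$ are below the same points of $X \sm R$. By Lemma \ref{Lem:rigid}, there are at least $|R|$ classes. As $\Up(X) \in \mathsf{V}$ and $|R|$ is unbounded, $\mathsf{V}$ is not $2(h-1)b$-finite.
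\end{proof}

For the lower bound we thicken the chains of a queue into stacks of antichains. Each antichain is tested by points lying below all but one of its members, a device also used in \cite{MM,HQ}.

\begin{Proposition}\label{Prop:lower}
Let $d \geq 1$ and $s \geq 3$. There is a variety of width $\leq 6s+2$ that omits $\mathbf{h}+\mathbf{h}$ for $h \geq 2d+1$, is not locally finite, and is $m$-finite whenever $m < \frac{d}{2} \log_2 s$.
\end{Proposition}

\begin{proof}
Let $X$ be the union of levels $M_t$, for $t \in \N$, where $M_t$ consists of the points
\[
a_{t,i,p},\ b_{t,i,p} \quad (1 \leq i \leq d,\ 1 \leq p \leq s) \qquad \text{and} \qquad c_{t,p} \quad (0 \leq p \leq s).
\]
Inside $M_t$, put $a_{t,j,q} < a_{t,i,p}$ and $b_{t,j,q} < b_{t,i,p}$ whenever $j > i$. Every $x \in M_{t+1}$ is below all the $b$-points of $M_t$ and below $c_{t,1}, \dots, c_{t,s}$. The other points of $M_t$ above $x$ form the upset of $M_t$ generated by
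\[
\begin{cases}
\{ a_{t,i,p},\, c_{t,0} \} & \text{if } x = a_{t+1,i,p},\\
\{ a_{t,i,p} \} & \text{if } x = b_{t+1,i,p},\\
\{ a_{t,i,q} : q \neq p \} \text{ with } i \equiv t \pmod d & \text{if } x = c_{t+1,p}.
\end{cases}
\]
Finally, impose (Q3) on the levels $M_t$. As for the queues, this defines a partial order. An antichain lies in two consecutive levels and has at most $3s+1$ points in each. A chain has at most $d$ points in each level. So the argument of Proposition \ref{Prop:width} shows that $X$ omits $\mathbf{h}+\mathbf{h}$ for $h \geq 2d+1$. The next two claims show that $\VVV(X)$ is as required.

\begin{Claim}
The variety $\VVV(X)$ is not locally finite.
\end{Claim}

\begin{proof}[Proof of the Claim.]
Let $x \in M_{t+1}$. Then $\sUp x$ is not principal. If $x$ is maximal in its level, then $c_{t,1}$ and $c_{t,2}$ are minimal in $\sUp x$. Otherwise, $x$ has $s$ immediate successors in its own level.

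Moreover, $\sUp x$ determines $x$. The number $t$ is the largest one with $c_{t,1} \in \sUp x$. The set of $a$-points of $M_t$ above $x$ has least element $a_{t,i,p}$ if $x$ is $a_{t+1,i,p}$ or $b_{t+1,i,p}$, and these two points are distinguished by $c_{t,0}$. If $x = c_{t+1,p}$, this set has at least $s-1 \geq 2$ minimal elements, and they determine $p$.

So $R \coloneqq X \sm M_0$ contains no pair of twins. Color $X$ with the upsets $\up y$ for $y \in M_0$. Each point of $M_0$ then has a color of its own. By Lemma \ref{Lem:rigid}, there are infinitely many classes.
\end{proof}

\begin{Claim}
If $2^{2m/d} < s$, then $\VVV(X)$ is $m$-finite.
\end{Claim}

\begin{proof}[Proof of the Claim.]
Fix an $m$-coloring. Call $R_{t,i} \coloneqq \{ a_{t,i,p} : 1 \leq p \leq s \}$ a \emph{row}, and say that an upset \emph{splits} a row if it contains some but not all of its points. Among any three rows, one lies entirely above another. So an upset splits at most two rows. Hence, for some $i$ there are at most $2m/d$ pairs $(j,t)$ such that the generator $U_j$ splits $R_{t,i}$. Since $2^{2m/d} < s$, there are $p \neq q$ such that $a_{t,i,p}$ and $a_{t,i,q}$ have the same color for every $t$. By ($\beta$) and induction on $t$, we have $a_{t,i,p} \sim a_{t,i,q}$ for every $t$.

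At most $2m$ levels contain a marked point, and the other levels form at most $2m+1$ intervals. Consider such an interval with more than $d+3$ levels, and let $M_t$ be the one among its first $d$ levels with $t \equiv i \pmod d$. We follow the next levels in turn.
\benroman
\item The sets $\sUp c_{t+1,0}$ and $\sUp c_{t+1,p}$ differ only in $a_{t,i,p}$, and both contain $a_{t,i,q}$. So $c_{t+1,0} \sim c_{t+1,p}$ by ($\beta$).
\item By (i), ($\beta$) and induction on $j$, we get $a_{t+2,j,r} \sim b_{t+2,j,r}$ for all $j$ and $r$.
\item Let $W \coloneqq M_0 \cup \dots \cup M_{t+2}$ and $x \in M_{t+3}$. By (ii), $[\up x \cap W]$ equals $[W]$ if $x$ is an $a$-point, and $[W \sm \{c_{t+2,0}\}]$ otherwise. By Lemma \ref{Lem:merge}(ii), the $a$-points of $M_{t+3}$ lie in one class, and so do its remaining points.
\item Let $Z$ be the union of the levels of the interval after $M_{t+3}$. Every $x \in Z$ is below all of $W$, and below an $a$-point and a $b$-point of $M_{t+3}$. So $[\up x \sm Z] = [W \cup M_{t+3}]$, and $Z$ lies in one class by Lemma \ref{Lem:merge}(ii).
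\eroman
Thus, each interval meets at most $(d+3)|M_0|+1$ classes. The total number of classes is therefore bounded independently of the coloring, and Lemma \ref{Lem:basic}(ii) applies.
\end{proof}

This completes the proof of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tradeoff}]
Existence and the upper bound follow from Proposition \ref{Prop:upper}.

Suppose that $w \geq 20$, and put $s \coloneqq \lfloor (w-2)/6 \rfloor$ and $d \coloneqq \lfloor (h-1)/2 \rfloor$. Then $s \geq 3$, $w \leq 6s+7 \leq s^3$, and $d \geq h/4$. By Proposition \ref{Prop:lower},
\[
N(w,h) \geq \tfrac{d}{2} \log_2 s \geq \tfrac{1}{24}\, h \log_2 w.
\]

If $3 \leq w < 20$, then $\log_2 w < 5$, and it suffices to show that $N(w,h) \geq h/12$. For $h \geq 13$, apply Proposition \ref{Prop:width} and Corollary \ref{Cor:strict} with $n = \lfloor (h-5)/8 \rfloor$. This gives $N(w,h) \geq n+1 \geq (h-4)/8 \geq h/12$. For $h \leq 12$, consider the Rieger--Nishimura ladder, whose points $x_0, x_1, \dots$ satisfy $x_i < x_j$ exactly when $j \leq i-2$. Its variety has width two, omits $\mathbf{3}+\mathbf{3}$, and contains the infinite one-generated free Heyting algebra \cite{CZ}. Since every variety is $0$-finite, $N(w,h) \geq 1 \geq h/12$.
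\end{proof}

\end{document}
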